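\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{question}[theorem]{Question}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\Mod}{Mod}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cL}{\mathcal L}
\newcommand{\pair}[1]{\langle #1\rangle}
\newcommand{\para}[1]{\medskip\noindent\textbf{#1.}}

\title{Monodromy in toric surfaces by disk pushing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Salter determined the vanishing cycles of an ample linear system on a smooth
toric surface by computing its monodromy group up to finite index. We give a
short proof of his theorem. It starts from the same Dehn twists, found by
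Cr\'etois and Lang, but replaces the theory of the Torelli group by a
calculation in the Birman exact sequence. It identifies the monodromy group
exactly, for spin structures of odd and even order alike.
\end{abstract}

\maketitle

\section{Introduction}

Fix an ample line bundle $\cL$ on a smooth projective toric surface $X$, and a
smooth curve $C_0\in|\cL|$ of genus $g$. Transporting $C_0$ around loops of
smooth curves in $|\cL|$ produces the \emph{monodromy group}
\[
\Gamma_\cL\leqslant\Mod(C_0).
\]
A simple closed curve on $C_0$ is a \emph{vanishing cycle} if it collapses to
the node when $C_0$ degenerates, along some path in $|\cL|$, to a curve with one
node. The Dehn twist about such a curve belongs to $\Gamma_\cL$. The first half
of the following question is due to Donaldson \cite{Don}.

\begin{question}
Which curves on $C_0$ are vanishing cycles, and which mapping classes belong to
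$\Gamma_\cL$?
\end{question}

There is one evident constraint. Let $r$ be the largest integer for which
$\cL\otimes K_X$ has an $r$th root. This root induces a $\Z/r\Z$-valued spin
structure $\phi_\cL$ on $C_0$, which assigns a winding number modulo $r$ to each
oriented curve, and $\Gamma_\cL$ lies in its stabilizer $\Mod(C_0)[\phi_\cL]$.
A curve is \emph{admissible} if it is nonseparating and has winding number zero.
The twists about admissible curves generate a subgroup $\mathcal T_{\phi_\cL}$
of the stabilizer.

\begin{maintheorem}\label{thm:A}
Suppose that the general member of $|\cL|$ is not hyperelliptic, and that $r>1$
or $g\ge5$. Then
\[
\Gamma_\cL=\Mod(C_0)[\phi_\cL].
\]
In particular $\Gamma_\cL$ contains $\mathcal T_{\phi_\cL}$ and has finite index
in $\Mod(C_0)$. The vanishing cycles are exactly the admissible curves.
\end{maintheorem}

Here curves of genus at most $2$ count as hyperelliptic. Theorem~\ref{thm:A} is
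due to Salter \cite[Theorem A]{Sal}, except that for even $r$ he obtained the
second sentence in place of the equality. The equality was proved by
Cr\'etois--Lang for $r\le2$ \cite{CL,CL2} and by Calderon--Salter for all even
$r$ \cite{CS1}. What is new here is the proof.

Cr\'etois and Lang exhibit finitely many Dehn twists in $\Gamma_\cL$, and the
difficulty is to identify the group that they generate. In \cite{Sal,CS1} this
group is compared with the stabilizer along the Johnson filtration. That
requires generators for symplectic groups, the Johnson homomorphism, Johnson's
theorem on its kernel, the classification of spin structures by the Arf
invariant, and relations from Artin groups of type $D_n$. The more flexible
generating sets of \cite{CS2}, used for other surfaces in \cite{BS}, depend in
turn on \cite{CS1}. We need none of these tools. We take from \cite{CL} the same
input as \cite{Sal} does, and otherwise use only textbook facts about mapping
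class groups and the basic properties of winding numbers.

The main step is the following criterion. For an oriented nonseparating curve
$c$, let $\Pi_c$ be the group of mapping classes obtained by cutting along $c$
and pushing its left side around the surface.

\begin{maintheorem}\label{thm:B}
Let $\phi$ be a $\Z/r\Z$-valued spin structure, $r\ge1$, on a closed surface
$\Sigma$ of genus $g\ge5$, and let $\Gamma$ be a subgroup of
$G=\Mod(\Sigma)[\phi]$. Suppose that $\Gamma$ contains $\Pi_b\cap G$ and $T_d$,
where $b$ is an oriented curve with $\phi(b)=-1$ and $d$ crosses $b$ exactly
once. Then $\Gamma=G$, and this group is transitive on the oriented
nonseparating curves with any given value of $\phi$.
\end{maintheorem}

Pushing $c$ across another curve changes the winding number of that curve by
$\pm(\phi(c)+1)$. Salter exploits the case $\phi(c)=-1$, where the change is
zero. Our idea is to use the case $\phi(c)=-2$ as well. The change is then a
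unit, so curves can be pushed until they are admissible, and the
Dehn--Lickorish theorem reduces the whole problem to $\Pi_c$. Modulo admissible
twists and separating twists of genus one, $\Pi_c$ is nilpotent of Heisenberg
type, and the remaining calculation takes a few lines.

Several ingredients are adapted from \cite{Sal}: the groups $\Pi_b\cap G$, the
way they are moved around the surface, and their generation by a tree of curves.
We reprove what we use and note the source in each place. Curve stabilizers and
disk pushing are also the basis of Hamenst\"adt's inductive construction of
generators for $r=2$ \cite{Ham}. Heisenberg groups appear in a similar way as
quotients of surface braid groups; see \cite{BPS}.

\para{Outline of the paper} Sections~\ref{sec:mcg} and~\ref{sec:spin} contain
preliminaries. Theorem~\ref{thm:B} is proved in Section~\ref{sec:push}, and
Section~\ref{sec:trees} shows how to check its hypothesis with finitely many
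twists. Section~\ref{sec:toric} states the results of Cr\'etois--Lang, and
Section~\ref{sec:proof} deduces Theorem~\ref{thm:A}.

\section{Mapping class groups}\label{sec:mcg}

We fix notation here and record two lemmas. Facts quoted without proof are in
\cite[Chapters 1, 3, 4]{FM}.

\subsection{Basics}
Throughout, $\Sigma$ is a closed oriented surface of genus $g\ge5$. Curves are
simple and closed, and are usually identified with their isotopy classes. We
write $T_c$ for the left Dehn twist and $\pair{\cdot,\cdot}$ for algebraic
intersection. Two curves are \emph{dual} if they meet in one point,
transversely. A \emph{handle} is a subsurface of genus one with one boundary
component. A neighborhood of dual curves $c,d$ is a handle, and if $e$ is its
boundary then
\begin{equation}\label{eq:rel}
T_cT_d(c)=d,\qquad (T_cT_d)^6=T_e.
\end{equation}
If an arc joins disjoint curves $c,c'$ and otherwise avoids them, then a
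neighborhood of their union is a pair of pants. Its third boundary curve is the
\emph{sum} of $c$ and $c'$ along the arc.

The next lemma is \cite[Lemma 7.3]{Sal}, and its proof is Putman's trick
\cite{Put}.

\begin{lemma}\label{lem:conn}
Any two subsurfaces of $\Sigma$ of genus two with one boundary component are
joined by a sequence of such subsurfaces in which consecutive terms are
disjoint.
\end{lemma}

\begin{proof}
These subsurfaces form one $\Mod(\Sigma)$-orbit. Let $F$ be the one carrying the
first two handles in the usual picture of the Lickorish generators. The $f$ for
which $F$ can be joined to $f(F)$ form a subgroup. All the generators but one
preserve $F$. The remaining one is supported in the genus three subsurface
carrying the first three handles. The complement of this has genus at least two,
so it contains a subsurface disjoint from both $F$ and its image.
\end{proof}

\subsection{The Birman exact sequence}
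Let $c$ be an oriented nonseparating curve, with stabilizer
$M_c\leqslant\Mod(\Sigma)$. Cut $\Sigma$ along $c$ and cap the left side of $c$
with a disk $D$. The result $\Sigma_c$ has genus $g-1$ and one boundary
component. Loops on it are based at the center of $D$. Writing $UT$ for the unit
tangent bundle, we have the exact sequence \cite[\S4.2.5]{FM}
\[
1\to\pi_1(UT\Sigma_c)\to\Mod(\Sigma\text{ cut along }c)\to\Mod(\Sigma_c)\to1.
\]
The middle group surjects onto $M_c$. The kernel is generated by the difference
of the two boundary twists, whose image in $\Mod(\Sigma_c)$ has infinite order.
Hence $\pi_1(UT\Sigma_c)$ embeds as a normal subgroup $\Pi_c$ of $M_c$, the
\emph{push subgroup}, and $M_c/\Pi_c$ is a quotient of $\Mod(\Sigma_c)$.
Conjugation by $M_c$ is the natural action on $\pi_1(UT\Sigma_c)$. The fiber of
$UT\Sigma_c$ corresponds to $T_c^{\pm1}$, giving a central extension
\[
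1\to\pair{T_c}\to\Pi_c\to\pi_1(\Sigma_c)\to1.
\]
We write $[\gamma]\in H_1(\Sigma_c;\Z)$ for the class of $\gamma\in\Pi_c$.

Let $x$ be a smooth simple loop, and let $x_L,x_R$ be the left and right
boundary curves of an annular neighborhood of $x\cup D$. The \emph{tangent lift}
of $x$, its loop of unit tangent vectors, corresponds to
$T_{x_L}T_{x_R}^{-1}\in\Pi_c$. (The opposite sign convention would serve equally
well.) Thus $T_yT_{y'}^{-1}\in\Pi_c$ whenever $y,y',c$ bound a pair of pants on
the left of $c$.

\begin{lemma}\label{lem:orbits}\
\begin{enumerate}
\item If oriented curves $y,y'$ disjoint from $c$ are nonseparating and isotopic
in $\Sigma_c$, then they lie in one $\Pi_c$-orbit.
\item The curves dual to $c$ form one $\Pi_c$-orbit.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Take an ambient isotopy of $\Sigma_c$ carrying $y$ to $y'$. As the
complement of $y'$ is connected, a further isotopy supported there returns $D$
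to its place. The resulting map lies in $\Pi_c$.

(2) By the classification of surfaces, $M_c$ is transitive on these curves. Let
$d$ be one, and let $F$ be the complement of a neighborhood of $c\cup d$. Then
$\Sigma_c$ is $F$ with a collar attached, so $M_c=\Pi_c\cdot\Mod(F)$. The second
factor fixes $d$.
\end{proof}

\section{Spin structures}\label{sec:spin}

This section describes how pushing affects winding numbers. Let $m\ge0$. A
\emph{$\Z/m\Z$-valued spin structure} on a compact oriented surface $S$ is a
class $\psi\in H^1(UTS;\Z/m\Z)$ taking the value $1$ on the fiber. Its value on
the tangent lift of an oriented curve $c$ is written $\psi(c)$, and changes sign
with the orientation. We use the following properties, due to Humphries--Johnson
\cite{HJ}.
\begin{itemize}
\item \emph{Twist-linearity:} $\psi(T_c^k(y))=\psi(y)+k\pair{y,c}\psi(c)$.
\item \emph{Coherence:} if a subsurface $R$ lies on the left of each of its
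boundary curves $c_i$, then $\sum\psi(c_i)=\chi(R)$.
\item $\psi$ is determined by its values on any set of curves generating
$H_1(S;\Z)$.
\end{itemize}
In particular, for nonseparating $c$, the power $T_c^k$ preserves $\psi$ exactly
when $k\psi(c)=0$.

Through Section~\ref{sec:trees}, fix $r\ge1$ and a $\Z/r\Z$-valued spin
structure $\phi$ on $\Sigma$, with stabilizer $G$. Call an oriented
nonseparating curve $b$ \emph{neutral} if $\phi(b)=-1$.

\begin{lemma}\label{lem:push}
Let $c$ be oriented and nonseparating. For $\gamma\in\Pi_c$ and an oriented
curve $y$ disjoint from $c$,
\begin{equation}\label{eq:push}
\phi(\gamma(y))=\phi(y)+(\phi(c)+1)\pair{y,[\gamma]}.
\end{equation}
If $b$ is neutral and $d$ is dual to $b$, then $\gamma\in\Pi_b$ lies in $G$ if
and only if $\phi(\gamma(d))=\phi(d)$. Consequently
$\Pi_b=(\Pi_b\cap G)\pair{T_b}$.
\end{lemma}

\begin{proof}
Since $\Pi_c$ fixes the class of $y$ in $H_1(\Sigma_c;\Z)$, it is enough to check
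\eqref{eq:push} on generators. It is clear for $T_c$. For $T_{x_L}T_{x_R}^{-1}$
it follows from twist-linearity, because coherence gives
$\phi(x_L)-\phi(x_R)=\phi(c)+1$. The second assertion holds because $d$ and the
curves disjoint from $b$ generate $H_1(\Sigma;\Z)$. The third holds because
$T_b$ changes the value of a dual curve by $\pm1$.
\end{proof}

\begin{lemma}\label{lem:values}
Let $k\in\Z/r\Z$.
\begin{enumerate}
\item Every handle contains an admissible curve.
\item Every genus two subsurface with one boundary component contains an
oriented nonseparating curve of value $k$.
\item Any two oriented nonseparating curves of value $k$ are joined by a
sequence of such curves in which consecutive terms are disjoint and have
connected complement.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We argue as in \cite[Corollary 4.3]{Sal}. Take a dual pair in the handle.
Twisting either curve about the other adds to its value any multiple of the
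other value, so the Euclidean algorithm reaches a curve of value zero.

(2) Choose two disjoint handles in the subsurface, an admissible curve $a$ in
the first, and a nonseparating curve $y$ in the second. Push $a$ along a loop in
the subsurface crossing $y$ once. By \eqref{eq:push}, the images of $y$ under
the powers of this push take every value.

(3) Enclose each curve in a subsurface as in (2), join these subsurfaces by
Lemma~\ref{lem:conn}, and apply (2) to the intermediate ones.
\end{proof}

\section{Push subgroups and the stabilizer}\label{sec:push}

This section is the proof of Theorem~\ref{thm:B}.

\para{Overview} Steps 1--3 show in turn that $\Gamma$ contains $\Pi_b\cap G$ for
every neutral $b$, every admissible twist, and the boundary twist of every
handle. Step 4 reduces the theorem to the inclusion $\Pi_c\cap G\leqslant\Gamma$
for one curve with $\phi(c)=-2$, and Step 5 proves that inclusion.

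\para{Step 1: Neutral curves} \emph{For every neutral curve $b'$ we have
$\Pi_{b'}\cap G\leqslant\Gamma$. In particular $T_{b'}^r\in\Gamma$.}

We show that $b'\in\Gamma\cdot b$, using a move from \cite[Lemma 8.3]{Sal}. The
hypotheses on $b$ pass to every curve in its $\Gamma$-orbit. By
Lemma~\ref{lem:values}(3), we may therefore assume that $b$ and $b'$ are
disjoint with connected complement.

The curve $d$ is admissible, since $T_d\in G$. By Lemmas~\ref{lem:orbits}(2)
and~\ref{lem:push}, the group $\Pi_b\cap G$ is transitive on the admissible
curves dual to $b$, so we may replace $d$ by any of them. Choose $d$ dual to
both $b$ and $b'$, made of an arc $\epsilon$ joining their left sides and an arc
joining their right sides. After twisting about $b$, we may assume that it is
admissible. The sum $b''$ of $b$ and $b'$ along $\epsilon$ is disjoint from $d$,
and
\[
h=T_bT_{b'}T_{b''}^{-1}\in\Pi_b.
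\]
Since $\pair{d,b}=-\pair{d,b'}$, the map $h$ preserves the value of $d$. Thus
$h\in\Pi_b\cap G$, and $f=T_dhT_d\in\Gamma$. By \eqref{eq:rel}, $f$ exchanges
the unoriented curves $b$ and $b'$. It also fixes the class
$[b]+[b']=\pm[b'']$. Hence $f(b)=b'$ as oriented curves.

\para{Step 2: Admissible twists} \emph{The group $\Gamma$ is transitive on the
oriented nonseparating curves of each value. Since $T_d\in\Gamma$, it therefore
contains every admissible twist.}

By Lemma~\ref{lem:values}(3), it suffices to treat disjoint curves $y,y'$ of
equal value with connected complement. Let $b$ now denote their sum along an arc
from the left of $y$ to the right of $y'$, oriented with the pair of pants on
its left. By coherence $b$ is neutral. In $\Sigma_b$ the pair of pants becomes
an annulus, so $y$ and $y'$ are isotopic there. They are nonseparating there,
because the complement of the pair of pants is connected. By
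Lemma~\ref{lem:orbits}(1), some element of $\Pi_b$ takes $y$ to $y'$. After
multiplication by a power of $T_b$ it lies in $G$, and so in $\Gamma$ by Step 1.

\para{Step 3: Separating twists of genus one} \emph{If $e$ bounds a handle, then
$T_e\in\Gamma$.}

Consider triples $(a,d,a')$ in which $a,a'$ are disjoint admissible curves with
connected complement and $d$ is any oriented curve dual to both. The curves
$a,a'$ cut $d$ into arcs $\alpha,\beta$. Let $b,b'$ be the sums of $a$ and $a'$
along $\alpha,\beta$ respectively. They bound a neighborhood $N$ of
$a\cup d\cup a'$, which is a torus with two holes. Oriented with $N$ on the
left, both are neutral by coherence, and $[b]+[b']=0$. Twist-linearity gives
$T_bT_{b'}\in G$.

Let $e$ bound a neighborhood of $a\cup d$. Then $b,b',e$ bound a pair of pants
on the left of $b$, so $T_bT_{b'}T_e^{-1}\in\Pi_b\cap G$. By Step 1,
\begin{equation}\label{eq:iff}
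T_e\in\Gamma\iff T_bT_{b'}\in\Gamma.
\end{equation}
Every handle arises from such a triple. Indeed, by Lemma~\ref{lem:values} there
are an admissible curve $a$ in the handle and a neutral curve outside it. Take
$d$ dual to $a$ in the handle. Let $a'$ be the sum of $a$ and the neutral curve,
along an arc that misses $d$ and ends on the left of the neutral curve. By
coherence $a'$ is admissible.

We prove the equivalent statements in \eqref{eq:iff} for all triples, by
induction on an integer $k\ge0$ representing $\phi(d)$.

If $k=0$, then $T_e=(T_aT_d)^6\in\Gamma$ by Step 2.

If $k=1$, choose $d'$ so that $d\cup d'$ cuts $N$ into two pairs of pants, one
containing $b$ and the other $b'$. Then $T_dT_{d'}^{-1}$ lies in both $\Pi_b$
and $\Pi_{b'}$. Orient $d'$ so that $[d]-[d']=j[b]$ with $j=\pm1$. Coherence
gives $\phi(d')=\phi(d)=1$, and then twist-linearity gives
\[
T_dT_{d'}^{-1}T_b^{\,j}\in\Pi_b\cap G,\qquad
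T_dT_{d'}^{-1}T_{b'}^{-j}\in\Pi_{b'}\cap G.
\]
Both elements lie in $\Gamma$ by Step 1. Hence so does $(T_bT_{b'})^j$.

Let $k\ge2$. The complement of $N$ is connected of genus $g-2$, so it contains a
handle with an admissible curve $a''$. Join the two sides of $a$ to the two
sides of $a''$ by disjoint arcs missing $d$ and $a'$. The sums of $a$ and $a''$
along these arcs are disjoint curves $y,y'$, each of value $\pm1$. Both miss $a$
and $a'$. We label them so that $y$ crosses $\alpha$ once and misses $\beta$,
while $y'$ crosses $\beta$ once and misses $\alpha$. Thus $y$ misses $b'$, and
$y'$ misses $b$.

Choose $s=T_y^{\pm1}$ and $t=T_{y'}^{\pm1}$ so that each lowers the value of $d$
by one. They commute and fix $a$ and $a'$, and $s(b')=b'$, $t(b)=b$. Replacing
$d$ by $t(d)$, $st(d)$ and $s(d)$ gives triples with values $k-1$, $k-2$ and
$k-1$. By induction, each factor on the right of
\[
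T_bT_{b'}=\bigl(T_bT_{t(b')}\bigr)\bigl(T_{s(b)}T_{t(b')}\bigr)^{-1}
\bigl(T_{s(b)}T_{b'}\bigr)
\]
lies in $\Gamma$. This completes the induction.

\para{Step 4: Reduction to one push subgroup} Fix an oriented nonseparating
curve $c$ with $\phi(c)=-2$. \emph{We claim that $G=\Gamma\cdot(\Pi_c\cap G)$.}

By \eqref{eq:push}, pushing $c$ along a loop that crosses a curve once changes
the value of that curve by $\pm1$. Every nonseparating curve on $\Sigma_c$ is
therefore isotopic in $\Sigma_c$ to an admissible curve of $\Sigma$ disjoint
from $c$. Twists about nonseparating curves generate $\Mod(\Sigma_c)$, so
$\Gamma\cap M_c$ surjects onto $M_c/\Pi_c$ by Step 2. Step 2 also gives
$G=\Gamma\cdot(M_c\cap G)$, and the claim follows.

\para{Step 5: The nilpotent quotient} \emph{We have
$\Pi_c\cap G\leqslant\Gamma$.}

Let $K\leqslant\Pi_c$ be generated by the tangent lifts of the simple loops that
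bound handles in $\Sigma_c$. This generating set is invariant under $M_c$, so
$K$ is normal. A generator has the form $(T_aT_e^{-1})^{\pm1}$, where $e$ bounds
a handle and $a\cup c$ bounds a torus with two holes on the left of $c$. Since
$\phi(c)=-2$, coherence makes $a$ admissible. By Steps 2 and 3,
$K\leqslant\Gamma$.

Suppose that $x,y$ are simple loops meeting only at the base point, where they
cross. We claim that any lifts $\xi,\eta\in\Pi_c$ of them satisfy
\begin{equation}\label{eq:comm}
[\xi,\eta]\equiv T_c^{\pm1}\pmod K.
\end{equation}
Indeed, a neighborhood $W$ of $x\cup y$ is a handle, and a trivialization of its
tangent bundle identifies $\pi_1(UTW)$ with $\pi_1(W)\times\pair{T_c}$. The
curve $\partial W$ has winding number $\chi(W)=-1$ in this trivialization. Its
tangent lift is thus freely homotopic to $[\xi,\eta]^{\pm1}T_c^{\pm1}$.
Isotoping $\partial W$ to pass through the base point shows that this element is
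conjugate to a generator of $K$, proving \eqref{eq:comm}.

Now view $\Sigma_c$ as a regular $(4g-4)$-gon with opposite sides identified and
its corners cut off. The segments joining midpoints of opposite sides are loops
that generate $\pi_1(\Sigma_c)$, and any two cross at the center. By
\eqref{eq:comm}, the group $\Pi_c/K\pair{T_c}$ is abelian. Thus
\begin{equation}\label{eq:ker}
[\gamma]=0\ \Longrightarrow\ \gamma\in K\pair{T_c}\qquad(\gamma\in\Pi_c).
\end{equation}

Take any nonseparating curve on $\Sigma_c$, and represent it by an admissible
curve $c_0$ as in Step 4. Choose $c_1$ so that $c_0\cup c_1$ bounds an annulus
containing $D$. Then $\xi=T_{c_1}T_{c_0}^{-1}$ is a lift of the core loop of
this annulus. Let $\eta$ push $D$ along a simple loop that crosses the core
once, leaving the annulus through $c_1$ and returning through $c_0$. The moving
disk meets $c_0$ only as it returns, when it carries $c_0$ across the annulus.
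Hence $\eta(c_0)=c_1$. For $i\in\Z$ put $c_i=\eta^i(c_0)$. By \eqref{eq:push}
and \eqref{eq:comm}, there is a fixed $\zeta=T_c^{\pm1}$ such that
\[
\phi(c_i)=\pm i,\qquad
T_{c_{i+1}}T_{c_i}^{-1}=\eta^i\xi\eta^{-i}\equiv\xi\zeta^i\pmod K.
\]
As $c_0$ is disjoint from $c_1$ and from $c_{-1}$, we find that modulo $K$,
\[
T_{c_1}^rT_{c_0}^{-r}\equiv\xi^r,\qquad
T_{c_0}^rT_{c_{-1}}^{-r}\equiv\xi^r\zeta^{-r},\qquad
T_{c_r}T_{c_0}^{-1}\equiv\xi^r\zeta^{r(r-1)/2},
\]
the last by telescoping. The three left sides lie in $\Gamma$ by Steps 1 and 2.
So $\Gamma$ contains $\xi^r$, $T_c^r$ and $T_c^{r(r-1)/2}$. The greatest common
divisor of $r$ and $r(r-1)/2$ is $r/\gcd(2,r)$, and $T_c^j\in G$ exactly when
$r\mid 2j$. Therefore
\begin{equation}\label{eq:center}
\pair{T_c}\cap G\leqslant\Gamma.
\end{equation}

Finally, let $\gamma\in\Pi_c\cap G$. By \eqref{eq:push}, the intersection number
of $[\gamma]$ with every curve is divisible by $r$. The intersection form of
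$\Sigma_c$ is unimodular, so $[\gamma]\in rH_1(\Sigma_c;\Z)$. As $c_0$ varies,
the classes $[\xi^r]=\pm r[c_0]$ generate this group. By \eqref{eq:ker},
$\gamma$ is then an element of $\Gamma$ times a power of $T_c$. That power lies
in $G$, hence in $\Gamma$ by \eqref{eq:center}. This finishes Step 5 and the
proof of Theorem~\ref{thm:B}.\qed

\section{Trees of curves}\label{sec:trees}

We next obtain $\Pi_b\cap G$ from finitely many twists. The first half of the
argument is a variant of \cite[Lemma 9.4]{Sal}. The second half takes the place
of the $D_n$ relation. For $\Gamma\leqslant G$, a \emph{$\Gamma$-curve} is a
curve whose twist lies in $\Gamma$.

\begin{proposition}\label{prop:tree}
Let $\Gamma\leqslant G$, let $b$ be neutral, and let $c_1',c_1,\dots,c_{2g-2}$
be $\Gamma$-curves disjoint from $b$ and in general position. Suppose the
following.
\begin{enumerate}
\item The curves $c_1,c_1',b$ bound a pair of pants $Y$ on the left of $b$. The
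curve $c_2$ meets $Y$ in one arc from $c_1$ to $c_1'$, and $c_j$ misses $Y$ for
$j\ge3$.
\item Each $c_j$ with $j\ge2$ meets $c_1\cup\dots\cup c_{j-1}$ in exactly one
point, and the matrix $(\pair{c_i,c_j})$ is nonsingular.
\item Some subsurface $R$ disjoint from $b$ has $\chi(R)=-r$, and its boundary
components are $\Gamma$-curves, each nonseparating in $\Sigma_b$.
\end{enumerate}
Then $\Pi_b\cap G\leqslant\Gamma$.
\end{proposition}

\begin{proof}
Put $\Lambda=\Gamma\cap\Pi_b$, and let $\bar\Lambda$ be its image in
$\pi_1(\Sigma_b)$. Both are invariant under twists about $\Gamma$-curves
disjoint from $b$.

Let $Z_1$ be a based core loop of the annulus $Y\cup D$ crossing $c_2$ once. It
lies in $\bar\Lambda$, since $T_{c_1}T_{c_1'}^{-1}\in\Lambda$. Set
$Z_j=Z_{j-1}\cup c_j$ for $j\ge2$, and assume inductively that all based loops
in $Z_{j-1}$ lie in $\bar\Lambda$. The point $q=c_j\cap Z_{j-1}$ lies on exactly
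one of the circles making up $Z_{j-1}$, so some based loop $\ell$ in $Z_{j-1}$
passes through $q$ exactly once. If $\ell_1$ is its initial part up to $q$, then
\[
T_{c_j}(\ell)\,\ell^{-1}=\ell_1\,c_j^{\pm1}\,\ell_1^{-1}\in\bar\Lambda.
\]
This loop and $\pi_1(Z_{j-1})$ generate $\pi_1(Z_j)$, completing the induction.

A neighborhood of $Z_{2g-2}$ has first Betti number $2g-2$ and nonsingular
intersection form. It therefore has genus $g-1$ and one boundary component, and
its complement in $\Sigma_b$ is a collar. Hence $\bar\Lambda=\pi_1(\Sigma_b)$,
that is, $\Pi_b=\Lambda\pair{T_b}$.

Since $T_b$ is central, $\Lambda$ is normal in $\Pi_b$, with cyclic quotient
generated by the fiber. The quotient map
\[
\psi\colon\pi_1(UT\Sigma_b)=\Pi_b\to\Pi_b/\Lambda\cong\Z/m\Z\qquad(m\ge0)
\]
is thus itself a spin structure on $\Sigma_b$. The twist about a boundary curve
of $R$ normalizes $\Lambda$ and commutes with $T_b$, so it preserves $\psi$.
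These curves are nonseparating, so $\psi$ vanishes on them. Coherence for $\psi$
now gives $\chi(R)\equiv0\pmod m$. Hence $T_b^r\in\Lambda$, and
$\Pi_b\cap G=\Lambda\pair{T_b^r}=\Lambda$.
\end{proof}

\section{Linear systems in toric surfaces}\label{sec:toric}

Here we state the algebraic geometry that we need, all of it taken from
Cr\'etois--Lang. Let $\Delta\subset\mathbb R^2$ be the lattice polygon of $\cL$,
and let $\Delta_a$ be the convex hull of its interior lattice points. Assume
that the general member of $|\cL|$ is not hyperelliptic.

\begin{proposition}[{\cite[\S\S2--3]{CL}, \cite[\S3]{CL2}}]\label{prop:facts}\
\begin{enumerate}
\item The polygon $\Delta_a$ is two-dimensional and contains exactly $g$ lattice
points. The lattice lengths of its edges have greatest common divisor $r$.
\item The group $\Gamma_\cL$ preserves $\phi_\cL$.
\item The vanishing cycles form one $\Gamma_\cL$-orbit, and their twists lie in
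$\Gamma_\cL$.
\end{enumerate}
\end{proposition}

Part (2) comes from the adjunction formula. Part (3) comes from the
irreducibility of the discriminant and the Picard--Lefschetz formula.

Remove from $\Delta$ a small open disk about each lattice point, including those
on $\partial\Delta$, and let $C_\Delta$ be the double of what remains. An
interior lattice point $z$ gives a curve $A(z)$, the boundary of its disk. By a
\emph{segment} we mean a primitive lattice segment $\sigma\subset\Delta$ with at
least one endpoint in $\Delta_a$. Its double is a curve $B(\sigma)$.

The curve $A(z)$ is dual to $B(\sigma)$ if $z$ is an endpoint of $\sigma$, and
disjoint from it otherwise. Segments with disjoint interiors give disjoint
curves. A lattice triangle that has no interior lattice points and is bounded by
$n$ segments doubles to a sphere with $n$ holes.

\begin{theorem}[{\cite[Theorem 3; Propositions 6.6, 6.7, 7.13, 7.16]{CL}}]
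\label{thm:CL}
There is an identification of $C_0$ with $C_\Delta$ under which every $A(z)$ is
a vanishing cycle, and $T_{B(\sigma)}\in\Gamma_\cL$ whenever the line spanned by
$\sigma$ contains a lattice point of $\Delta_a$ congruent modulo $r\Z^2$ to the
vertices of $\Delta_a$.
\end{theorem}

\section{Proof of Theorem \ref{thm:A}}\label{sec:proof}

Put $\Sigma=C_\Delta$, $\phi=\phi_\cL$ and $\Gamma=\Gamma_\cL\leqslant G$. If
$r>1$, every edge of $\Delta_a$ has a lattice point in its relative interior, so
$g\ge6$. Thus $g\ge5$ in all cases. We check the hypotheses of
Proposition~\ref{prop:tree}. As in \cite[\S11]{Sal}, we use the rays from a
vertex of $\Delta_a$ and a thin triangle along an edge. See
Figure~\ref{fig:polygon}.

\begin{figure}[ht]
\begin{tikzpicture}[scale=0.8]
\fill[gray!25] (-1,1)--(0,0)--(0,3)--cycle;
\fill[gray!55] (0,-1)--(0,0)--(1,0)--cycle;
\draw (-1,-1)--(5,-1)--(-1,5)--cycle;
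\draw[dotted] (0,0)--(3,0);
\draw[very thick] (0,-1)--(0,3)--(3,0);
\draw[very thick] (1,1)--(0,3)--(2,0);
\draw[very thick,dashed] (0,-1)--(1,0);
\foreach \p in {(0,0),(1,0),(2,0),(3,0),(0,1),(1,1),(2,1),(0,2),(1,2),(0,3),(0,-1),(-1,1)}
  {\fill \p circle (2.2pt);}
\node[below left] at (0,0) {$o$};
\node[below right] at (1,0) {$v$};
\node[below] at (0,-1) {$w$};
\node[left] at (-1,1) {$w'$};
\node[above] at (-0.3,3) {$\kappa=u$};
\end{tikzpicture}
\caption{Plane sextics, with $g=10$ and $r=3$. The tree is bold, $Q$ is dark,
$Q'$ is light, and the dashed segment gives $b$.}
\label{fig:polygon}
\end{figure}

\para{Two triangles} Let $E,E'$ be the edges of $\Delta_a$ at a vertex $o$, and
let $\kappa$ be the other end of $E'$. Let $v\in E$ and $u\in E'$ be the points
at lattice distance $1$ and $r$ from $o$. Recall that any family of segments
with disjoint interiors extends to a triangulation of $\Delta$ by lattice
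triangles of area $1/2$.

Extend $\partial\Delta_a$ in this way, and let $w'$ be the apex of a triangle
resting on $E'$ from outside. It has lattice distance one from the line of $E'$.
So the triangle $Q'$ with vertices $w',o,u$ has no interior lattice points and
is bounded by $r+2$ segments. Now extend $\partial\Delta_a\cup\partial Q'$ to a
triangulation. Let $Q$ be the triangle resting on $[o,v]$ from outside, and let
$w$ be its apex. Neither $w$ nor $w'$ lies in $\Delta_a$, so both lie on
$\partial\Delta$.

The double of $Q$ is a pair of pants $Y$ with boundary
\[
c_1=B([w,o]),\qquad c_1'=B([o,v]),\qquad b=B([w,v]).
\]
By Theorem~\ref{thm:CL}, $c_1$ and $c_1'$ are $\Gamma$-curves. They are dual to
$A(o)$, hence nonseparating, hence admissible. The curve $b$ is dual to the
$\Gamma$-curve $A(v)$ and misses every other $A(z)$. Oriented with $Y$ on its
left, it is neutral by coherence.

The double $R$ of $Q'$ has $\chi(R)=-r$. It misses $b$, because $v\notin Q'$ and
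$[w,v]$ does not cross $\partial Q'$. Each segment of $\partial Q'$ lies on a
line through $o$ or $u$, so it gives a $\Gamma$-curve. That curve is dual to
$A(z)$ for some $z\in E'$. Since $z\ne v$, it is nonseparating in $\Sigma_b$.
This verifies hypothesis (3).

\para{The tree} Join each lattice point $z\ne\kappa$ of $\Delta_a$ to the next
lattice point in the direction of $\kappa$. These segments form an embedded
tree, and by Theorem~\ref{thm:CL} they give $\Gamma$-curves. The ray from
$\kappa$ through $v$ leaves $\Delta_a$ at $v$, so $v$ is a leaf. Delete $v$ and
its edge, and add the edge $[w,o]$.

List the vertices other than $w$ as $z_1=o,z_2,\dots,z_{g-1}$, in order of
distance from $w$ in the new tree. Let $\sigma_i$ be the edge leading from $z_i$
towards $w$, and put
\[
c_{2i-1}=B(\sigma_i),\qquad c_{2i}=A(z_i)\qquad(1\le i\le g-1).
\]
These are $\Gamma$-curves disjoint from $b$. The curve $c_2=A(o)$ crosses $Y$ in
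one arc from $c_1$ to $c_1'$, and the later curves miss $Y$. This is
hypothesis (1).

Among the curves preceding it, $A(z_i)$ meets only $B(\sigma_i)$. Likewise, for
$i\ge2$, the curve $B(\sigma_i)$ meets only the $A$-curve at the other end of
$\sigma_i$. The $A$-curves are mutually disjoint, as are the $B$-curves, and the
matrix $(\pair{A(z_i),B(\sigma_j)})$ is triangular with diagonal entries $\pm1$.
This gives hypothesis (2).

\para{Conclusion} Proposition~\ref{prop:tree} gives
$\Pi_b\cap G\leqslant\Gamma$, and Theorem~\ref{thm:B} with $d=A(v)$ gives
$\Gamma=G$. This group contains every admissible twist. It has finite index
because $\Sigma$ carries only finitely many $\Z/r\Z$-valued spin structures. By
Proposition~\ref{prop:facts}(3), the vanishing cycles form the $\Gamma$-orbit of
the admissible curve $A(v)$. By Theorem~\ref{thm:B}, this orbit is the set of
all admissible curves.\qed

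\begin{thebibliography}{BPS23}

\bibitem[BS25]{BS}
I.~Banerjee and N.~Salter, \emph{Monodromy and vanishing cycles for sufficiently
ample linear systems on simply connected surfaces}, arXiv:2512.04018.

\bibitem[BPS23]{BPS}
C.~Blanchet, M.~Palmer and A.~Shaukat, \emph{Action of subgroups of the mapping
class group on Heisenberg homologies}, arXiv:2306.08614.

\bibitem[CS21]{CS1}
A.~Calderon and N.~Salter, \emph{Higher spin mapping class groups and strata of
Abelian differentials over Teichm\"uller space}, Adv. Math. \textbf{389} (2021),
107926.

\bibitem[CS23]{CS2}
A.~Calderon and N.~Salter, \emph{Framed mapping class groups and the monodromy
of strata of Abelian differentials}, J. Eur. Math. Soc. \textbf{25} (2023),
4719--4790.

\bibitem[CL18]{CL}
R.~Cr\'etois and L.~Lang, \emph{The vanishing cycles of curves in toric surfaces
I}, Compos. Math. \textbf{154} (2018), 1659--1697.

\bibitem[CL19]{CL2}
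R.~Cr\'etois and L.~Lang, \emph{The vanishing cycles of curves in toric surfaces
II}, J. Topol. Anal. \textbf{11} (2019), 909--927.

\bibitem[Don00]{Don}
S.~K. Donaldson, \emph{Polynomials, vanishing cycles and Floer homology},
Mathematics: frontiers and perspectives, Amer. Math. Soc., 2000, 55--64.

\bibitem[FM12]{FM}
B.~Farb and D.~Margalit, \emph{A primer on mapping class groups}, Princeton
University Press, 2012.

\bibitem[Ham20]{Ham}
U.~Hamenst\"adt, \emph{Generating the spin mapping class group by Dehn twists},
arXiv:2002.08213.

\bibitem[HJ89]{HJ}
S.~Humphries and D.~Johnson, \emph{A generalization of winding number functions
on surfaces}, Proc. London Math. Soc. (3) \textbf{58} (1989), 366--386.

\bibitem[Put08]{Put}
A.~Putman, \emph{A note on the connectivity of certain complexes associated to
surfaces}, Enseign. Math. (2) \textbf{54} (2008), 287--301.

\bibitem[Sal19]{Sal}
N.~Salter, \emph{Monodromy and vanishing cycles in toric surfaces}, Invent.
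Math. \textbf{216} (2019), 153--213.

\end{thebibliography}

\end{document}
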